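# Janak's theorem and the constrained search at arbitrary occupation numbers.

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the constrained search for the kinetic energy in three dimensions when the density and finitely many occupation numbers are prescribed. It has been argued that any choice of occupations other than the conventional one destroys differentiability, and Janak's theorem with it. We prove that, for every positive, locally Lipschitz density of finite kinetic energy and every choice of occupations, all minimizers solve Kohn-Sham equations with a local potential. The minimum has one-sided derivatives everywhere, given by Janak's formula. It is differentiable at generic densities and at every positive, locally Lipschitz self-consistent minimum. The conventional occupations are exactly the stationary ones. At fixed occupations, however, no bound on the number of holes below the Fermi level is possible. For every choice with at least two orbitals we construct a smooth density whose minimizer has infinitely many holes.

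## I. Introduction.

Calculations in density functional theory often hold the occupation numbers $f_i$ fixed, or vary them using Janak's relation $\partial E/\partial f_i=\epsilon_i$ [1]. Both practices presuppose that the kinetic energy can be differentiated away from the conventional (Aufbau) filling.

Valiev and Fernando [2] challenged this. They applied a theorem of Englisch and Englisch [3] to the ensemble kinetic functional $T_J[n]$ and found a derivative only at Aufbau densities. They inferred that the occupations cannot be varied and that Janak's theorem has no place in the theory. Kraisler et al. [4] likewise restricted the constrained search to Aufbau occupations.

Later work has mostly concerned ground states. Lammert [5] showed that the differentiability asserted in Ref. 3 cannot hold for unrestricted density variations. In one dimension, positive densities are $v$-representable and the inversion is analytic [6,7]. In higher dimensions, Su and Liu [8] proved analyticity on closed manifolds near ground states with a Fermi gap.

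Other work varies the orbitals freely, with no constraint on the density. In that setting Giesbertz and Baerends [9] derived the Aufbau rule from the Karush-Kuhn-Tucker conditions. Manganello [10] treated prescribed occupations for explicit functionals and bounded the violation of the rule. To our knowledge, even the existence of a potential has not been established in three dimensions when a general density and the occupations are both prescribed.

This is the problem we solve. The functional $T_J$ is already minimized over the occupations, so Janak's theorem has to be examined before that minimization. Proposition 1 gives the Kohn-Sham equations and Proposition 2 gives the derivatives. Neither assumes a gap or $v$-representability. Proposition 3 recovers the Aufbau rule from them.

Proposition 4 shows how far the rule can fail at fixed occupations. It is known that pure-state and ensemble searches can differ [11], and holes have been seen numerically [12]. In models with finitely many constraints the minimizers are nevertheless low-lying eigenstates [13]. We show that here the highest occupied level can lie inside the continuum, already for two electrons.

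## II. Constrained search at fixed occupation numbers.

The orbitals are complex and spinless, on $\mathbb R^3$. Throughout, the density $n$ is strictly positive and locally Lipschitz, and $\sqrt n\in H^1(\mathbb R^3)$. Nuclear cusps are allowed. Let $f=(f_1,\dots,f_M)$ with $f_i>0$ and $\sum f_i=\int n=N$. The bound $f_i\le1$ is imposed only where stated. Define

$$T[n,f]=\min\Big\{\tfrac12\sum_i f_i\int|\nabla\phi_i|^2:\ \langle\phi_i|\phi_j\rangle=\delta_{ij},\ \sum_i f_i|\phi_i|^2=n\Big\}.\tag{1}$$

For $f=(1,\dots,1)$ this is the search over Slater determinants.

Let $\mathcal Y$ be the space of bounded $\psi\in H^1_{loc}$ with $\int n|\nabla\psi|^2<\infty$. Put $\mathcal S=\{u\in\mathcal Y^M:|u|=1\}$ and $\|\psi\|_n^2=\int n|\psi|^2$. The substitution $u_i=\sqrt{f_i/n}\,\phi_i$ gives $T=T_W+T_P$, where $T_W=\frac12\int|\nabla\sqrt n|^2$ and

$$T_P[n,f]=\min\{K_n(u):u\in\mathcal S,\ G_n(u)=F\}.\tag{2}$$

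Here

$$K_n(u)=\tfrac12\int n|\nabla u|^2,\qquad G_n(u)=\int n\,uu^\dagger,\qquad F=\mathrm{diag}(f).$$

Thus $u$ maps into the sphere $S^{2M-1}$, and only finitely many constraints remain. Sphere-valued maps built from eigenfunctions also occur in eigenvalue optimization [14].

The search is not empty. Harriman's choice [15,11] $u_j=\sqrt{f_j/N}\,e^{ij\vartheta(x_1)}$ satisfies the constraints when $\vartheta'=(2\pi/N)\int n\,dx_2dx_3$. Its energy is finite because this marginal is bounded.

We vary the density by $n'=n(1+\eta)$, with $\eta$ bounded and Lipschitz and $\inf\eta>-1$. The norm is $\|\eta\|=\|\eta\|_\infty+\|\nabla\eta\|_\infty$. For a Hermitian matrix $A$ put

$$\Phi_Au=\frac{e^Au}{|e^Au|},\qquad \xi_A=\frac{d}{dt}\Phi_{tA}u\Big|_{t=0}=Au-(u^\dagger Au)u .$$

Since $\Phi_A$ is a smooth map of the sphere, $K_n(\Phi_Aw)\le(1+C|A|)K_n(w)$ for $|A|\le1$.

**Lemma 1:** *Let $u\in\mathcal S$ and $G_n(u)=F$. There are $c,C>0$ with the following property. Suppose $w\in\mathcal S$, $F'$ is Hermitian with $\mathrm{Tr}F'=\int n'$, and $\|w-u\|_n+\|\eta\|_\infty+|F'-F|\le c$. Then some traceless Hermitian $A$ satisfies*

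$$G_{n'}(\Phi_Aw)=F',\qquad |A|\le C|G_{n'}(w)-F'|.$$

*Proof.* The map $A\mapsto G_{n'}(\Phi_Aw)-F'$ acts on traceless Hermitian matrices. For $w=u$ and $n'=n$, its derivative at $0$, paired with $B$, is

$$\mathcal B_u(A,B)=2\,\mathrm{Re}\int n\,\xi_B^\dagger\xi_A .$$

If $\xi_A=0$, then $u(x)$ is almost everywhere an eigenvector of $A$. The eigenvalue $u^\dagger Au$ lies in $H^1_{loc}$ and takes finitely many values, so it is a constant $a$. Then $(A-a)F=0$, whence $A=a$. Being traceless, $A=0$. Hence $\mathcal B_u$ is positive definite.

The derivative at $0$ depends continuously on $(w,\eta)$ in the stated norms, and the second derivatives are uniformly bounded. The inverse function theorem gives the claim. Q.E.D.

**Lemma 2:** *The minimum (2) is attained. Let $n_k=n(1+\eta_k)$ with $\|\eta_k\|_\infty\to0$, let $f^k\to f$, and let $u_k$ be minimizers for $(n_k,f^k)$. A subsequence converges almost everywhere to a minimizer $u$ for $(n,f)$, and $\|\nabla(u_k-u)\|_n\to0$.*

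*Proof.* A sequence in $\mathcal S$ of bounded energy has a subsequence converging weakly in $H^1_{loc}$ and almost everywhere. The constraint survives by dominated convergence, and $K_n$ is lower semicontinuous. This gives existence.

Lemma 1 gives $\limsup T_P[n_k,f^k]\le T_P[n,f]$. The limit of $u_k$ is therefore a minimizer and the energies converge. Hence the gradients converge strongly. Q.E.D.

We need two results on maps into spheres.

**Theorem 1** (Schoen and Uhlenbeck [16])**:** *A map from a ball of $\mathbb R^3$ into $S^k$, $k\ge3$, that minimizes $\int|\nabla u|^2$ for its boundary values is smooth in the interior.*

**Theorem 2** (Hardt, Kinderlehrer and Lin [17])**:** *Let $U$ be a ball or a spherical shell and $k\ge2$. If $z\in H^1(U;\mathbb R^{k+1})$ has boundary values in $S^k$, then some $w\in H^1(U;S^k)$ has the same boundary values and satisfies $\int_U|\nabla w|^2\le C_k\int_U|\nabla z|^2$.*

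**Proposition 1:** *For every $n$ and $f$, every minimizer of (1) satisfies*

$$H\phi_i=\sum_j\Lambda_{ij}\phi_j,\qquad H=-\tfrac12\nabla^2+v,\qquad v=\frac{\nabla^2\sqrt n}{2\sqrt n}+v_P,\tag{3}$$

*in the sense of distributions. The matrix $\Lambda$ is Hermitian and commutes with $F$, and*

$$v_P=u^\dagger\Lambda u-\tfrac12|\nabla u|^2 .\tag{4}$$

*For a given minimizer, $(v,\Lambda)$ is unique up to a common constant. The potential $v_P$ is locally Hölder continuous with every exponent below one. The orbitals and $v$ are smooth wherever $n$ is.*

Equation (4) is the familiar expression for the Pauli potential [18]. We write $\epsilon_i=\Lambda_{ii}$. A unitary transformation commuting with $F$ makes $\Lambda$ diagonal, and the $\epsilon_i$ are then the orbital energies.

*Proof.* **(i) The equation.** For $\xi\in\mathcal Y^M$ consider the finite-dimensional family $\Phi_A\big((u+t\xi)/|u+t\xi|\big)$. Since $\mathcal B_u$ is nondegenerate, Lagrange's rule gives a traceless Hermitian $\Lambda$ for which $K_n-\mathrm{Tr}\,\Lambda G_n$ is stationary in $(t,A)$. Stationarity in $A$ reads

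$$\mathcal B_u(A,\Lambda)=\mathrm{Re}\int n\nabla u^\dagger\!\cdot\nabla\xi_A .$$

This determines $\Lambda$ independently of $\xi$. It also shows that, along the convergent sequences of Lemma 2,

$$\Lambda_k\to\Lambda,\qquad \int n|v_{P,k}-v_P|\to0 .\tag{5}$$

Stationarity in $t$, used for $\xi$ and $i\xi$, gives

$$\tfrac12\int n\nabla\xi^\dagger\!\cdot\nabla u+\int n\,v_P\,\xi^\dagger u=\int n\,\xi^\dagger\Lambda u .\tag{6}$$

Take $\xi$ with $i$th component $u_j$ and all others zero. The left side is Hermitian in $(i,j)$ and the right side is $\Lambda_{ij}f_j$. Thus $\Lambda F=F\Lambda$, and (6) is equivalent to (3).

Two solutions of (3) for the same minimizer give $(v-v')u=(\Lambda-\Lambda')u$. The argument of Lemma 1 shows that $\Lambda-\Lambda'$ is a scalar.

For $M=1$ the minimizer $u$ is constant and we are done. Let $M\ge2$, so that $2M-1\ge3$. We adapt the blow-up method of Refs. 16 and 17. Constants are uniform for small balls $B_r=B_r(x)$ centered in a compact set.

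**(ii) Almost minimality.** Let $w\in\mathcal S$ equal $u$ outside $B_r$. Then $|G_n(w)-F|\le Cr^3$, so Lemma 1 gives $K_n(u)\le(1+Cr^3)K_n(w)$. Either $K_n(w)\ge K_n(u)$, or this yields $K_n(u)-K_n(w)\le Cr^3K_n(u)$. As $n$ is locally Lipschitz and positive, in both cases

$$\int_{B_r}|\nabla u|^2\le(1+Cr)\int_{B_r}|\nabla w|^2+Cr^3 .\tag{7}$$

Let $r/2\le s<t\le r$ and $a\in\mathbb C^M$. Let $\zeta$ be a cutoff equal to one on $B_s$ and supported in $B_t$. Apply Theorem 2 to $u+\zeta(a-u)$ and insert the result in (7):

$$\int_{B_s}|\nabla u|^2\le C\int_{B_t\setminus B_s}|\nabla u|^2+\frac{C}{(t-s)^2}\int_{B_r}|u-a|^2+Cr^3 .$$

Hole filling and the standard iteration lemma [19] remove the first term on the right. With $\sigma(x,r)=r^{-1}\int_{B_r}|\nabla u|^2+r^2$ we obtain

$$\sigma(x,r/2)\le Cr^{-3}\int_{B_r}|u-a|^2+Cr^2 .\tag{8}$$

In particular, $\sigma$ is bounded.

**(iii) Every point has a scale of small energy.** Let $r_j\to0$ and $u_j(y)=u(x+r_jy)$. Along a subsequence, $u_j\to u_\infty$ weakly in $H^1(B_2)$ and strongly in $L^2(B_2)$. We may also assume that $|\nabla u_j|^2dy$ converges weakly to a measure $\nu$.

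Let $w$ be a sphere-valued $H^1$ map equal to $u_\infty$ outside $B_1$. Choose $t\in(1,2)$ with $\nu(\partial B_t)=0$. On the shell $U=B_{t+d}\setminus \overline{B_t}$, interpolate linearly between $u_\infty$ inside and $u_j$ outside, and apply Theorem 2. Together with $w$ on $B_t$, this gives a competitor in (7). Hence

$$\int_{B_t}|\nabla u_\infty|^2\le\int_{B_t}|\nabla w|^2+C\nu(\overline U).$$

Letting $d\to0$ shows that $u_\infty$ is minimizing in $B_1$. It is smooth by Theorem 1. Now (8) with $a=u_\infty(0)$ gives $\limsup_j\sigma(x,\tau r_j)\le C'\tau^2$ for small $\tau$. Therefore $\liminf_{r\to0}\sigma(x,r)=0$.

**(iv) Decay.** We claim that there are $\tau\in(0,1/4)$ and $\sigma_0>0$ such that

$$\sigma(x,r)\le\sigma_0\quad\text{implies}\quad\sigma(x,\tau r)\le\tau^{3/2}\sigma(x,r).$$

Suppose that, for a given $\tau$, this fails along balls with $\sigma_j=\sigma(x_j,r_j)\to0$. Rescale $u$ to the unit ball, subtract its mean, and divide by $\sqrt{\sigma_j}$. Call the result $z_j$. Equation (6) implies

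$$|\nabla^2u|\le2|\nabla u|^2+C.\tag{9}$$

Thus $\|\nabla z_j\|_2\le1$ and $\|\nabla^2z_j\|_1\le C\sqrt{\sigma_j}$. A subsequence converges in $L^2$ to a harmonic function $z$, and $|z(y)-z(0)|\le C|y|$ on $B_{1/2}$.

By (8), $\limsup\sigma(x_j,\tau r_j)/\sigma_j\le C_1\tau^2$, with $C_1$ independent of $\tau$. This is a contradiction once $C_1\tau^{1/2}<1$, which proves the claim.

By (iii), the continuity of $\sigma$ in $x$, and iteration, $\int_{B_r}|\nabla u|^2\le Cr^{5/2}$ near every point. Morrey's lemma gives $u\in C^{3/4}_{loc}$. If $g$ is the harmonic extension of $u$ from $\partial B_r$, then (9) and the maximum principle give

$$\int_{B_r}|\nabla(u-g)|^2\le\sup_{B_r}|u-g|\int_{B_r}|\nabla^2u|\le Cr^{3+1/4}.$$

Campanato's comparison argument [19] makes $\nabla u$ Hölder continuous. By (9), $\nabla^2u$ is then locally bounded, so $u\in C^{1,\beta}_{loc}$ for all $\beta<1$. Where $n$ is smooth, Schauder estimates applied to (6) give smoothness. Q.E.D.

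## III. Janak's theorem.

Let $\delta n=n\eta$. In $\int v\,\delta n$, the first term of $v$ in (3) is understood after integration by parts. It contributes $-\frac18\int(\eta|\nabla n|^2/n+2\nabla n\cdot\nabla\eta)$. Differentiability below means Fréchet differentiability in the norm $\|\eta\|$.

**Proposition 2:**

*(a) At every $(n,f)$, for variations with $\sum\delta f_i=\int\delta n$,*

$$T[n+\delta n,f+\delta f]=T[n,f]+\min\Big\{\sum_i\epsilon_i\,\delta f_i-\int v\,\delta n\Big\}+o(\|\eta\|+|\delta f|).\tag{10}$$

*The minimum runs over the minimizers of (1). In particular, $T[\cdot,f]$ is differentiable at $n$ if and only if they all have the same potential up to a constant. In that case $\delta T/\delta n=-v$.*

*(b) Fix any $f$ and $n_0$. Then $T[\cdot,f]$ is differentiable on a dense $G_\delta$ subset of $\{n_0(1+\eta):\inf\eta>-1,\ \int n_0\eta=0\}$.*

*(c) Fix any $n$. For almost every $f$ with $\sum f_i=N$, the function $T[n,\cdot]$ is differentiable, with differential $\sum\epsilon_i\,df_i$.*

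*(d) Let $E[n,f]=T[n,f]+\mathcal G[n]$, where $\mathcal G$ is differentiable with derivative $v_{\rm eff}$. If $n$ is a local minimum of $E[\cdot,f]$, then $T[\cdot,f]$ is differentiable at $n$. Every minimizer of (1) then solves (3) with $v=v_{\rm eff}$, and*

$$E[n+\delta n,f+\delta f]-E[n,f]=\min\sum_i\epsilon_i\,\delta f_i+o(\|\eta\|+|\delta f|).$$

*Proof.* (a) The argument is of Danskin's type [20]. A direct calculation gives

$$T_W[n']-T_W[n]=\tfrac18\int\Big(\eta\frac{|\nabla n|^2}{n}+2\nabla n\cdot\nabla\eta\Big)+\tfrac18\int\frac{n|\nabla\eta|^2}{1+\eta},$$

so only $T_P$ needs attention.

Let $u$ be a minimizer and $s=\|\eta\|_\infty+|\delta f|$. Lemma 1 gives a map $w=\Phi_Au$ that satisfies the perturbed constraint, with $A=O(s)$. That constraint implies

$$K_{n'}(w)=\big[K_n(w)-\mathrm{Tr}\,\Lambda(G_n(w)-F)\big]+\int\delta n\big(\tfrac12|\nabla w|^2-w^\dagger\Lambda w\big)+\sum_i\epsilon_i\delta f_i .$$

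The bracket is stationary at $A=0$. Therefore

$$T_P[n',f+\delta f]\le T_P[n,f]+\sum_i\epsilon_i\delta f_i-\int v_P\,\delta n+Cs^2 .\tag{11}$$

By Lemmas 1 and 2 and by (5), the constant is uniform over the minimizers at $(n,f)$ and at all nearby pairs. This proves the upper bound in (10). It also shows that $T_P$ is locally Lipschitz.

For the lower bound, take any sequence $(n_k,f^k)\to(n,f)$, with corresponding distances $s_k$. Pass to a subsequence along which minimizers $u_k$ converge to a minimizer $u$. Apply (11) from $(n_k,f^k)$ back to $(n,f)$ and use (5). This gives

$$T_P[n_k,f^k]\ge T_P[n,f]+\sum_i\epsilon_i(f_i^k-f_i)-\int v_P(n_k-n)-o(s_k),$$

where $\epsilon_i$ and $v_P$ belong to $u$. This proves (10).

(b) Choose countably many $g_j\in C_c^\infty$ of zero integral that determine a locally integrable function up to a constant. Let $\omega_j(n)$ be the difference between the largest and smallest values of $\int v_Pg_j$ over the minimizers. By Lemma 2 and (5), $\omega_j$ is upper semicontinuous. Hence $\{\omega_j=0\}$ is a $G_\delta$ set.

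On each line parallel to $g_j$, the locally Lipschitz function $T$ is differentiable almost everywhere. By (10), $\omega_j$ vanishes at those points, so the set is dense. By Baire's theorem the intersection over $j$ is a dense $G_\delta$. On it all minimizers share a potential.

(c) This follows from Rademacher's theorem and (10).

(d) By (10), every minimizer of (1) satisfies $\int(v_{\rm eff}-v)\delta n\ge0$ whenever $\int\delta n=0$. Replacing $\delta n$ by $-\delta n$ shows that $v-v_{\rm eff}$ is constant. We choose this constant to be zero and use (10) again. Q.E.D.

Part (d) answers the objection of Ref. 2 as far as the kinetic energy is concerned. At a self-consistent minimum its derivative exists, whatever the occupations.

We can now let the occupations vary. Take $\Lambda$ diagonal and put $\epsilon_F=\max\epsilon_i$. For $\psi\in\mathcal Y$, the expectation value of $H$ in the orbital $\sqrt n\,\psi$ is

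$$q(\psi)=\tfrac12\int n|\nabla\psi|^2+\int n\,v_P|\psi|^2 .$$

Consider the subspaces of $\mathcal Y$ that are orthogonal to $u_1,\dots,u_M$ in $L^2(n)$ and on which $q(\psi)-\epsilon_F\|\psi\|_n^2$ is negative definite. The *number of holes* is the supremum of their dimensions. For a confining potential it counts the empty levels below $\epsilon_F$.

A minimizer *obeys the Aufbau rule* if it has no holes and $\epsilon_i=\epsilon_F$ whenever $f_i<1$. Let $T_J[n]$ be the infimum of the kinetic energy over all one-body density matrices $0\le\gamma\le1$ with density $n$.

**Proposition 3:** *Let $0<f_i\le1$. The following statements are equivalent.*

*(a) $T[n,f]=T_J[n]$.*

*(b) No transfer of occupation that respects $f_i\le1$, between two occupied orbitals or into one new orbital, lowers $T[n,\cdot]$ to first order.*

*(c) Some minimizer obeys the Aufbau rule.*

*When they hold, every minimizer obeys the rule.*

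*Proof.* Clearly (a) implies (b). Assume (b), take any minimizer, and choose $i$ with $\epsilon_i=\epsilon_F$. If $f_j<1$ and $\epsilon_j<\epsilon_F$, a transfer from $i$ to $j$ contradicts (b) by (10).

Next let $\psi\in\mathcal Y$ be normalized and orthogonal to the $u_j$. Put $\psi_c=\psi+\sum c_ju_j$ and

$$w=\Big(\sqrt{1-t|\psi_c|^2}\;\Phi_Au,\ \sqrt t\,\psi_c\Big).$$

We require $G_n(w)$ to be diagonal, with occupation $s=t\|\psi_c\|_n^2$ moved from orbital $i$ to the new orbital. Divide the off-diagonal block by $\sqrt t$. At $t=0$ the equations for $(A,c)$ have a triangular Jacobian. Its diagonal blocks are given by $\mathcal B_u$ and $F$, so it is invertible.

The equations therefore have a solution with $A,c=O(t)$, and $s=t+O(t^2)$. Stationarity in $A$ gives

$$K_n(\Phi_Au)=K_n(u)+t\int n|\psi|^2u^\dagger\Lambda u-t\epsilon_i+O(t^2).$$

It follows that

$$K_n(w)=K_n(u)+s\,\big(q(\psi)-\epsilon_i\big)+O(s^2).$$

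Thus (b) excludes holes, and every minimizer obeys the rule.

Finally assume (c). Write a competitor of finite kinetic energy as $\gamma=\sum_k|\sqrt n\,w_k\rangle\langle\sqrt n\,w_k|$, so that $\sum_k|w_k|^2=1$. Its kinetic energy is $T_W-\int nv_P+\sum_kq(w_k)$. Split each $w_k$ into its part in the span of the $u_i$ and the orthogonal remainder. By (6) the cross terms vanish, so

$$\sum_kq(w_k)\ge N\epsilon_F-\sum_i(\epsilon_F-\epsilon_i)\langle\phi_i|\gamma|\phi_i\rangle\ge N\epsilon_F-\sum_i(\epsilon_F-\epsilon_i)=\sum_if_i\epsilon_i .$$

The minimizer attains this value, which proves (a). Q.E.D.

## IV. Holes below the Fermi level.

One might expect a minimizer of (1) at least to be a low-lying state of its own potential. This is false for every choice of two or more occupations.

**Proposition 4:** *Let $M\ge2$ and let $f$ be arbitrary. There is a smooth positive density $n$ such that:*

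*(a) All minimizers of (1) have the same smooth potential, so $T[\cdot,f]$ is differentiable at $n$.*

*(b) The operator $H$ has essential spectrum $[0,\infty)$, while $\epsilon_F>0$. There are infinitely many holes.*

*(c) For each integer $L$, all minimizers at all densities in some neighborhood of $n$ have at least $L$ holes.*

*For $M=2$ and $f_1\ge f_2$ one may take, in cylindrical coordinates,*

$$n=\frac{\kappa}{2\pi}(f_1+f_2\rho^2)\,e^{-\rho^2}\,\mathrm{sech}^2\kappa z,\qquad v=\tfrac12\rho^2-1-\kappa^2\,\mathrm{sech}^2\kappa z,$$

*with any $\kappa<\sqrt2$ sufficiently close to $\sqrt2$.*

The idea is that the highest orbital carries angular momentum, while the empty states below it do not. Mixing them produces an angular modulation of the density. Cancelling this modulation costs more energy than the mixing gains.

*Proof.* Order the occupations so that $f_1\ge\dots\ge f_M$.

**(i) The transverse operator.** We need a smooth, radial, confining operator $H_\perp$ on $\mathbb R^2$ with eigenvalues

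$$0=e_1<\dots<e_{M-1}<e_M=e_{M+1}<e_{M+2}.$$

The first $M-1$ eigenfunctions $a_i$ should be radial. The next two should be $a_M=b(\rho)e^{i\theta}$ and $\bar a_M$, with $b>0$ for $\rho>0$.

Take a smooth function $0\le B(\rho)\le1$ supported in $(1,2)$ and equal to one exactly on $M-1$ disjoint closed intervals. For $0\le t<1$ let $a_1\propto e^{-\rho^2/2}\sqrt{1-tB}$, and use the potential $\nabla^2a_1/2a_1$. It equals $\rho^2/2-1$ outside the annulus.

Let $s_1<s_2<\cdots$ be the radial levels and $p$ the lowest level of angular momentum one. They depend continuously on $t$. On a function $a_1g(\rho)e^{im\theta}$ the energy is

$$\tfrac12\int a_1^2\big(|g'|^2+m^2|g|^2/\rho^2\big).$$

Trial functions that vary only on the $M-1$ intervals show that $s_M\to0$ as $t\to1$. The level $p$ stays bounded away from zero. Indeed $\rho^{-2}\ge1/4$ for $\rho\le2$, and on $\rho\ge2$ the weight is a fixed Gaussian, for which the lowest Neumann eigenvalue with $m=1$ is positive.

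At $t=0$ we have $p=1\le2M-3=(s_{M-1}+s_M)/2$. Hence $p=(s_{M-1}+s_M)/2$ for some $t$, and this $t$ gives $H_\perp$. For $M=2$ we take $t=0$.

**(ii) The candidate.** For small $\mu>0$ define $\kappa$ by $\kappa^2/2=e_M-\mu$. Put

$$H_z=-\tfrac12\partial_z^2-\kappa^2\,\mathrm{sech}^2\kappa z .$$

This Pöschl-Teller operator has one bound state, $\chi=\sqrt{\kappa/2}\;\mathrm{sech}\,\kappa z$, with energy $-\kappa^2/2$. Its continuum states have energy $k^2/2$ and are

$$\frac{e^{ikz}}{\sqrt{2\pi}}\,\frac{k+i\kappa\tanh\kappa z}{k+i\kappa}.$$

They are bounded in modulus by $(2\pi)^{-1/2}$.

Let $H=H_\perp+H_z$, $\phi_i=a_i\chi$ and $n=\sum f_i|\phi_i|^2$. Then $\epsilon_i=e_i-e_M+\mu$, so $\epsilon_F=\mu$. The essential spectrum of $H$ is $[0,\infty)$. We will show that $\gamma_0=\sum f_i|\phi_i\rangle\langle\phi_i|$ and its complex conjugate are the only minimizing density matrices. All constants below are independent of small $\mu$.

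**(iii) Energy estimate.** Let $\psi_1,\dots,\psi_M$ satisfy the constraints in (1), with kinetic energy at most that of $\gamma_0$. Call their density matrix $\gamma$. Let $P_j$ and $Q_j$ project onto the first $j$ of the $\psi_i$ and of the $\phi_i$, respectively. Then

$$\gamma-\gamma_0=\sum_{j<M}(f_j-f_{j+1})(P_j-Q_j)+f_M(P_M-Q_M).\tag{12}$$

Since the densities agree, $\mathrm{Tr}\,H(\gamma-\gamma_0)\le0$.

For $j<M$ there is a spectral gap above $\epsilon_j$ that is uniform in $\mu$. Therefore

$$\mathrm{Tr}\,H(P_j-Q_j)\ge c\|P_j-Q_j\|^2,$$

where the norm is the Hilbert-Schmidt norm.

Decompose $1=Q_{M-1}+\Pi_0+\Pi_1+\Pi_2$. Here $\Pi_0$ projects onto the span of $\phi_M$ and $\bar\phi_M$. The operator $\Pi_1$ projects onto the functions $a_1(\rho)g(z)$ with $g$ in the spectral subspace $0\le H_z\le\sqrt\mu$. On the range of $\Pi_2$ we have $H-\mu\ge\sqrt\mu/2$. With $\lambda^2=\mathrm{Tr}\,\Pi_1P_M$ it follows that

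$$\mathrm{Tr}\,H(P_M-Q_M)\ge c\,\mathrm{Tr}\,Q_{M-1}(1-P_M)+\tfrac12\sqrt\mu\;\mathrm{Tr}\,\Pi_2P_M-\mu\lambda^2 .$$

Put $s=\mu^{1/4}\lambda$. These inequalities and (12) give

$$\sum_{j<M}(f_j-f_{j+1})\|P_j-Q_j\|^2+\mathrm{Tr}\,Q_{M-1}(1-P_M)+\mathrm{Tr}\,\Pi_2P_M\le Cs^2 .\tag{13}$$

Choose a unit vector $\psi$ in the range of $P_M$ orthogonal to $\phi_1,\dots,\phi_{M-1}$. The projection $P'=P_M-|\psi\rangle\langle\psi|$ has rank $M-1$, and (13) gives $\|P'-Q_{M-1}\|\le Cs$. Moreover $\psi=\Psi+\Pi_2\psi$, with $\|\Pi_2\psi\|\le Cs$ and

$$\Psi=b\chi\,(\alpha e^{i\theta}+\beta e^{-i\theta})+a_1g,\qquad|\alpha|^2+|\beta|^2\le1 .$$

Since $\mathrm{Tr}\,\Pi_1P'\le Cs^2$, we have $\lambda^2\le\|g\|^2+C\sqrt\mu\,\lambda^2$. For small $\mu$ this yields

$$s\le2\mu^{1/4}\|g\|.\tag{14}$$

The function $g$ is the spectral projection of $\tilde g(z)=\int a_1\psi\,dx\,dy$. The bound $|\psi|^2\le n/f_M$ gives $|\tilde g|\le C\chi$. The bound on the continuum states then gives

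$$\|g\|^2\le C\mu^{1/4}\|\tilde g\|_1^2\le C\mu^{1/4}.\tag{15}$$

**(iv) The density constraint.** The density $n_P$ of a projection $P$ satisfies $\sqrt{n_P(x)}=\|P(x,\cdot)\|_2$. Hence

$$\|\sqrt{n_P}-\sqrt{n_Q}\|_2\le\|P-Q\|.$$

The projections $P_j$, $Q_j$ and $P'$ all have density at most $n/f_M$. The density of the left side of (12) vanishes. Writing $P_M=P'+|\psi\rangle\langle\psi|$ and using (13), we obtain

$$\big\|(|\psi|^2-|\phi_M|^2)/\sqrt n\big\|_2\le Cs .$$

On the region $S=\{1\le\rho\le2\}$ we have $\sqrt n\le Cb\chi=C|\phi_M|$. Therefore

$$\big\||\Psi|-b\chi\big\|_{L^2(S)}\le Cs .\tag{16}$$

By (14)-(16), $|\alpha e^{i\theta}+\beta e^{-i\theta}|$ tends to one in $L^2(d\theta)$ as $\mu\to0$. These functions are uniformly Lipschitz, so the convergence is uniform. Their minimum is $D=\big||\alpha|-|\beta|\big|$. Thus $1/2\le D\le1$ for small $\mu$.

Fix $(\rho,z)$. Write $R=b\chi$ and $\ell=a_1g$, and let $d^2$ be the angular mean of $(|\Psi|-R)^2$. We claim that

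$$D|\ell|\le5d .\tag{17}$$

Since $\ell$ is the angular mean of $\Psi$, we have $|\ell|\le R+d$. This proves (17) when $d\ge R$.

If $d<R$, then $|\Psi|\le4R$. The coefficient of $e^{i\theta}$ in $|\Psi|^2-R^2$ is $R(\alpha\bar\ell+\bar\beta\ell)$. Its modulus is at least $RD|\ell|$. It is also at most the angular mean of $\big||\Psi|^2-R^2\big|$, which is at most $5Rd$. This proves (17).

Square (17) and integrate over $S$. By (16) and (14),

$$\|g\|\le Cs\le C\mu^{1/4}\|g\| .$$

For small $\mu$ this forces $g=0$ and $s=0$. Then $\psi$ lies in the range of $\Pi_0$ and $|\psi|=|\phi_M|$ on $S$. Hence $\alpha\beta=0$, and $\psi$ equals $\phi_M$ or $\bar\phi_M$ up to a phase. By (12) and (13), $\gamma=\gamma_0$ or $\gamma=\bar\gamma_0$.

These two density matrices have the same kinetic energy, so they are exactly the minimizers. The uniqueness in Proposition 1 identifies their potential with that of $H$. Part (a) follows from Proposition 2.

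**(v) The holes.** We have $H_z\le-\frac12\partial_z^2$. Wide bumps with disjoint supports therefore span an infinite-dimensional space of functions $g\in C_c^\infty(\mathbb R)$ with $\langle g|H_z|g\rangle<\mu\|g\|^2$ for $g\ne0$. Requiring $g\perp\chi$ removes at most one dimension. The functions $a_1g/\sqrt n$ belong to $\mathcal Y$ and are orthogonal to the occupied orbitals. This proves (b).

Finally fix a subspace of these functions of dimension $L+M$. By Lemma 2 and (5), the form $q-\epsilon_F\|\cdot\|^2$ remains negative definite on it for every minimizer at every sufficiently close density. Orthogonality to the new occupied orbitals removes at most $M$ dimensions. This proves (c). Q.E.D.

## V. Conclusion.

The occupation numbers are legitimate variational parameters of the constrained search. For any finite set of them, the minimizing orbitals share a local potential, and the kinetic energy obeys Janak's formula (10). The Aufbau rule is the condition that this functional be stationary with respect to the occupations, and every such stationary point is a global minimum.

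Differentiability itself places no such restriction on the occupations. Proposition 4 exhibits a derivative at a minimizer with infinitely many holes. In particular, the determinant of least kinetic energy for a given smooth density need not be a low-lying state of its potential.

The results have limits. We have used complex orbitals, finitely many occupations, and relative variations of a positive density. The potential of Proposition 1 need not make the orbitals a ground state, and we do not claim that it lies in $L^{3/2}+L^\infty$. The differentiability of the remaining energy $\mathcal G$ in Proposition 2(d) is a hypothesis, which we have not examined for the exact exchange-correlation functional.
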